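# Dynamical Symmetry Breaking in an Arbitrary Closed Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-fermion model is studied at leading order of the $1/N$ expansion on an arbitrary closed Euclidean space-time without Dirac zero modes, with no ansatz for the condensate. In the renormalized theory for $D=2,3$, and with a cutoff for any $D$, we prove that the effective action has a unique global minimum up to sign. The phase transition is always of second order, and the critical coupling is the lowest eigenvalue of a linear operator. This operator is calculated for Robertson–Walker metrics with arbitrary scale factor. Among conformally flat spheres of dimension two or three, de Sitter space is shown to have the smallest critical volume.

---

If the Higgs field is a fermion bound state, the geometry of the early universe takes part in deciding whether it condenses. The four-fermion model [1] is the usual testing ground for this idea. Ishikawa, Inagaki and Muta [2] calculated its large-$N$ effective potential in the Einstein universe. They assumed a constant condensate, observed numerically that the transition is of second order, and deduced the critical curvature. They left open the extension to more general universes, such as the Robertson–Walker universe. Exact potentials are also known in de Sitter space [3] and in other homogeneous spaces, including thermal effects [4], again for constant fields. Less symmetric backgrounds have been treated by curvature or derivative expansions [5,6] or numerically [7].

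In this paper we minimize the full effective action over space-time dependent fields on a general closed manifold. The closest precedent known to us is the work of Bach, Lieb and Solovej [8]. They proved uniqueness of Hartree–Fock states of the Hubbard model on a finite lattice, using convexity in the square of the order parameter. Our main tool is an exact identity of the same nature which survives the removal of the cutoff.

Let $M$ be a closed connected Riemannian spin manifold of dimension $D$. The Euclidean action for $N$ flavors is

$$
S=\int_M dx\left[\bar\psi\gamma^\mu\nabla_\mu\psi-\frac{\lambda_0}{2N}(\bar\psi\psi)^2\right],\tag{1}
$$

where $dx$ is the Riemannian measure. The spinors have $n$ components and admit a $\gamma_5$; in odd dimensions we use the doubled representation. The connection may include a background gauge field. We assume that $\gamma^\mu\nabla_\mu$ has no zero mode. Without a gauge field this holds whenever the scalar curvature is positive. It also holds for every static universe at nonzero temperature, which is conformal to a product with an antiperiodic circle. Until further notice $D=2$ or $3$.

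The massless propagator $G=(\gamma^\mu\nabla_\mu)^{-1}$ satisfies $G^*=-G=\gamma_5G\gamma_5$. Write $|X|^2={\rm tr}\,X^*X$, and let $d=d(x,y)$ be the geodesic distance. The heat kernel expansion gives $|G(x,y)|=\sqrt n\,d^{1-D}/|S^{D-1}|+O(1)$, so that

$$
k(x,y)\equiv|G(x,y)|^2=k^0(d)+O(d^{1-D}),\qquad k^0(r)=\frac{n\,r^{2-2D}}{|S^{D-1}|^2}.\tag{2}
$$

We regularize by point splitting, $G_\epsilon(x,y)=\chi(d/\epsilon)G(x,y)$, where $\chi$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. We put $k_\epsilon=|G_\epsilon|^2$. At leading order in $1/N$ the effective action per flavor for the auxiliary field $\sigma$ is

$$
\Gamma_\epsilon[\sigma]=\frac{1}{2\lambda_0}\int\sigma^2-\ln|\det(1+G_\epsilon\sigma)|.\tag{3}
$$

The determinant is real, and we take $N$ even. By a ground state we mean a global minimum of the effective action.

To renormalize Eq. (3) we define

$$
\kappa_\epsilon(x)=\int k_\epsilon(x,y)\,dy,\qquad
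\kappa^0_\epsilon=\int_{|y|<r_*}\chi(|y|/\epsilon)^2k^0(|y|)\,d^Dy,\qquad
\frac1{\lambda_0}=\kappa^0_\epsilon-\tau .\tag{4}
$$

Here $r_*=\infty$ for $D=3$, and $r_*=2e^{-\gamma_E}/\mu$ for $D=2$, with $\mu$ the renormalization scale. By Eq. (2), $\kappa^0_\epsilon-\kappa_\epsilon(x)$ converges uniformly to a bounded function $W(x)$, while $\inf\kappa_\epsilon\to\infty$.

The renormalized coupling $\tau$ is related to the flat-space fermion mass $m_0$. The flat gap equation equates $1/\lambda_0$ to the integrated square of the massive propagator (see Eq. (12) below). Over $|y|>\epsilon$ this integral is $\frac n{2\pi}\ln(2e^{-\gamma_E}/m_0\epsilon)$ for $D=2$ and $\frac n{4\pi}(\epsilon^{-1}-m_0)$ for $D=3$, up to vanishing terms. Hence

$$
\tau=\frac n{2\pi}\ln\frac{m_0}{\mu}\quad(D=2),\qquad \tau=\frac{n\,m_0}{4\pi}\quad(D=3).\tag{5}
$$

For $D=3$ we also allow $\tau\le0$, the range in which flat space is symmetric.

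For a symmetric kernel $j$ we write

$$
{\cal E}_j(u,w)=\frac12\iint j(x,y)\,[u(x)-u(y)][w(x)-w(y)].\tag{6}
$$

If $j$ is integrable this equals $\iint j\,w(x)[u(x)-u(y)]$. We put ${\cal E}={\cal E}_k$ and $Q(u,w)={\cal E}(u,w)+\int Wuw$, and abbreviate ${\cal E}(u,u)$ and $Q(u,u)$ to ${\cal E}(u)$ and $Q(u)$. The admissible fields form the set $\cal F$ of bounded real functions with ${\cal E}(u)<\infty$. It contains the smooth functions and is closed under products and under composition with Lipschitz functions. The $L^2$ product is denoted by $\langle u,w\rangle$, and $c$ stands for various positive constants.

The convolution of two kernels of order $d^{1-D}$ is of order $d^{2-D}(1+|\ln d|)$, which is square integrable. In the Schatten norm $\|X\|_{(4)}^4={\rm Tr}(X^*X)^2$ we therefore have

$$
\|G\sigma\|_{(4)}\le c\|\sigma\|_4,\qquad \|G-G_\epsilon\|_{(4)}\to0 .\tag{7}
$$

The regularized determinant $\det_p(1+X)$, which omits the first $p-1$ terms of ${\rm Tr}\ln(1+X)$, is continuous in the Schatten $p$-norm [9]. The terms of first and third order in Eq. (3) vanish because of $\gamma_5$, and the loop of second order is $-\frac12\iint k_\epsilon\,\sigma(x)\sigma(y)$. Thus $\Gamma_\epsilon$ converges on $\cal F$ to

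$$
\Gamma[\sigma]=\frac12Q(\sigma)-\frac\tau2\|\sigma\|_2^2+U[\sigma],\qquad U[\sigma]=-\ln|{\det}_4(1+G\sigma)|.\tag{8}
$$

For $\sigma\ge0$ the operator $A=\sigma^{1/2}G\sigma^{1/2}$ is anti-Hermitian. Hence $1+G\sigma$ is invertible and

$$
U[\sigma]=\tfrac12{\rm Tr}\,h(-A^2)\ge0,\qquad h(z)=z-\ln(1+z).\tag{9}
$$

By Eq. (7), $U$ is $L^2$-continuous on uniformly bounded sets of such fields. With $T=G\sigma$, its variation in the direction $w$ is ${\rm Tr}[T^3(1+T)^{-1}Gw]$. Only the part even in $G$ contributes, so the gap equation reads

$$
\Gamma'[\sigma]w\equiv Q(\sigma,w)-\tau\langle\sigma,w\rangle+\langle F[\sigma],w\rangle=0\qquad\text{for all }w\in{\cal F},\tag{10}
$$

$$
F[\sigma](x)={\rm tr}\left[G\sigma G\sigma^{1/2}(1-A^2)^{-1}\sigma^{1/2}G\sigma G\right](x,x)\ \ge0 .\tag{11}
$$

We shall need a second form of Eq. (10). Let $G_\sigma=(1+G\sigma)^{-1}G$ be the massive propagator and let $j(x,y)=|G_\sigma(x,y)|^2$. Since $G_\sigma^*=\gamma_5G_\sigma\gamma_5$, the kernel $j$ is symmetric. Direct multiplication gives the Ward identity

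$$
\tfrac12(G_\sigma+G_\sigma^*)=G_\sigma\sigma G_\sigma^* .\tag{12}
$$

Its left side equals $-G\sigma G-T^3(1-T^2)^{-1}G$. At finite $\epsilon$ the spinor trace on the diagonal therefore gives $F(x)=\int(k-j)(x,y)\,\sigma(y)\,dy$. To remove the cutoff we expand

$$
G_\sigma=G-G\sigma G+G\sigma G\sigma G-G\sigma G\sigma^{1/2}(1+A)^{-1}\sigma^{1/2}G\sigma G .
$$

Up to logarithms, and uniformly in $\epsilon$, the four kernels are of order $d^{1-D}$, $d^{2-D}$, $1$ and $1$. The first two have opposite parity under $\gamma_5$ and give no cross term in $j$. It follows that $|j-k|\le c\,d^{1/2-D}$, which is integrable and less singular than $k$. The formula for $F$ then survives by dominated convergence, and

$$
\Gamma'[\sigma]w={\cal E}_j(\sigma,w)+\int V\sigma w,\qquad V=W-\tau+\int(k-j)\,dy .\tag{13}
$$

Here $V$ is bounded, $j\ge0$ everywhere, and $j\ge1$ near the diagonal.

We now derive the identity on which the paper rests. Let $\rho\in\cal F$ have a positive lower bound, let $f\in\cal F$ be arbitrary, and let $s=0$ or $1$. We compare the fields $f\rho$ and $s\rho$, working first at finite $\epsilon$. With $A=\rho^{1/2}G_\epsilon\rho^{1/2}$, the ratio of their determinants is $\det(1+B)$, where

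$$
1+B=(1+sA)^{-1}(1+Af),\qquad B=Y(f-s),\qquad Y=(1+sA)^{-1}A .
$$

Define the Hermitian operator

$$
C=(1+B)(1+B)^*-1=(1+sA)^{-1}\left\{[A,f]-A(f^2-s^2)A\right\}(1-sA)^{-1}.\tag{14}
$$

Then $-\ln|\det(1+B)|=\frac12{\rm Tr}\,h(C)-\frac12{\rm Tr}\,C$. Since $A^*=-A$, we have $Y+Y^*=2sY^*Y$. The linear and quadratic terms of ${\rm Tr}\,C={\rm Tr}(B+B^*+B^*B)$ therefore combine into

$$
{\rm Tr}\,C={\rm Tr}\left[Y^*Y(f^2-s^2)\right],\qquad Y^*Y=-A^2-s^2A^4(1-s^2A^2)^{-1}.
$$

With $w=(f^2-s^2)\rho$, this says ${\rm Tr}\,C=\iint k_\epsilon\,w(x)\rho(y)-s\langle F[\rho],w\rangle$. The classical term of Eq. (3) contributes $\langle\rho,w\rangle/2\lambda_0$ to the difference of the actions, and this cancels the divergence of the double integral.

As $\epsilon\to0$, the commutator $[A,f]$ converges in Hilbert–Schmidt norm because ${\cal E}(f)<\infty$. So does $A(f^2-s^2)A$, by Eq. (7). Hence ${\rm Tr}\,h(C)=-\ln\det_2(1+C)$ converges, the value $+\infty$ being allowed. In the renormalized theory we obtain

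$$
\Gamma[f\rho]-\Gamma[s\rho]=\frac12\Big\{Q(\rho,w)-\tau\langle\rho,w\rangle+s\langle F[\rho],w\rangle\Big\}+\frac12{\rm Tr}\,h(C).\tag{15}
$$

The last term is nonnegative; it is the remainder in Carleman's bound on $\det_2$ [9]. It vanishes only if $C=0$. In that case the two terms in braces in Eq. (14) vanish separately, since they have opposite parity under $\gamma_5$. As $k>0$ near the diagonal and $M$ is connected, $[A,f]=0$ forces $f$ to be constant. The other term then gives $f=\pm s$.

For $s=1$ the braces in Eq. (15) are precisely $\Gamma'[\rho]w$. Consequently *any solution $\rho\in\cal F$ of the gap equation with a positive lower bound is a ground state, and $\pm\rho$ are the only ground states.*

It remains to decide when such a solution exists. We use three elementary properties of the forms (6). The last two are proved by the usual truncation method.

(a) *A set on which ${\cal E}(u)+\|u\|_2^2$ is bounded is precompact in $L^2$.* From $k\ge k_\epsilon$ we have

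$$
(\inf\kappa_\epsilon)\,\|u\|_2^2\le{\cal E}(u)+\iint k_\epsilon\,u(x)u(y).\tag{16}
$$

Apply this to the differences of a weakly convergent sequence from the set. The operator $k_\epsilon$ is compact and $\inf\kappa_\epsilon$ is arbitrarily large, so the sequence is Cauchy.

(b) *Let $u\ge0$ be in $L^2$ with ${\cal E}(u)<\infty$. Suppose ${\cal E}(u,w)\le c\langle u,w\rangle$ for all $w=(u-z)_+$, $z>0$. Then $\|u\|_\infty\le c'\|u\|_2$, where $c'$ depends only on $c$ and the background.* The integrand of ${\cal E}(u,w)$ is nonnegative, so we may lower $k$ to $k_\epsilon$. Choose $\epsilon$ with $\kappa_\epsilon\ge c+1$ and put $c'=\sup_x\|k_\epsilon(x,\cdot)\|_2$. Then $\int w\,(u-c'\|u\|_2)\le0$, and the choice $z=c'\|u\|_2$ gives $w=0$.

(c) *Let $j$ be $k$ or the kernel in Eq. (13). Suppose that $u\in\cal F$ is nonnegative and nonzero, and that ${\cal E}_j(u,w)+c\langle u,w\rangle\ge0$ for all nonnegative $w\in\cal F$. Then $u$ has a positive lower bound.* Choose a small $r$ such that $j\ge1$ for $d<r$. If $u$ vanishes on an open set, a test function supported there gives $\iint j\,w(x)u(y)\le0$. Then $u$ vanishes within distance $r$ of that set, and by iteration on all of $M$. This is excluded, so $q=\min_x\int_{d(x,y)<r}u(y)\,dy$ is positive. Now take $w=(z-u)_+$. The integrand of ${\cal E}_j(u,w)$ is nonpositive, so we may lower $j$ to the indicator function of $d<r$. This gives $0\le[(|M|+c)z-q]\int w$, and hence $u\ge q/(|M|+c)$.

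We define the critical coupling by the linear problem

$$
\tau_c=\min_{\|u\|_2=1}\left\{\frac12\iint|G(x,y)|^2[u(x)-u(y)]^2+\int Wu^2\right\}.\tag{17}
$$

A minimizer exists by (a) and Fatou's lemma. Its modulus $\phi$ is also a minimizer and obeys $Q(\phi,w)=\tau_c\langle\phi,w\rangle$. By (b) and (c), $\phi$ lies between two positive constants. A change of sign would then raise $\cal E$ strictly, so every minimizer has a fixed sign. No two minimizers can be orthogonal, and $\phi$ is therefore unique.

Taking $s=0$, $\rho=\phi$ and $f=\sigma/\phi$ in Eq. (15), we find for every $\sigma\in\cal F$

$$
\Gamma[\sigma]=\frac{\tau_c-\tau}{2}\|\sigma\|_2^2+\frac12{\rm Tr}\,h(C).\tag{18}
$$

This is a nonlinear analogue of the ground state representation for nonlocal operators [10]. It shows that $\sigma=0$ is the only ground state for $\tau\le\tau_c$.

Let now $\tau>\tau_c$. By (a) and the continuity of $U$, the action has a minimum $\sigma_L$ among the fields with $0\le\sigma\le L$. A small multiple of $\phi$ has negative action, so $\Gamma[\sigma_L]<0$. Variations in the direction $-(\sigma_L-z)_+$ respect the constraint. Since $F\ge0$, they give the hypothesis of (b), and $\|\sigma_L\|_\infty\le c\|\sigma_L\|_2$ with $c$ independent of $L$. Writing $\sigma_L=t_Lu_L$ with $\|u_L\|_2=1$, we have

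$$
Q(u_L)+2U[t_Lu_L]/t_L^2<\tau .\tag{19}
$$

Suppose that $t_L\to\infty$ along some sequence. By (a) we may assume $u_L\to u$ in $L^2$, with $u\in\cal F$. Since $h(z)/z$ increases to $1$ as $z\to\infty$, Eq. (19) implies $2U[tu]/t^2\le\tau-\tau_c$ for every fixed $t$. Letting $t\to\infty$ gives $\iint k\,u(x)u(y)\le\tau-\tau_c$. But this integral is infinite by Eq. (16).

Hence $\|\sigma_L\|_\infty$ is bounded independently of $L$, and the same argument gives a bound uniform on bounded intervals of $\tau$. For large $L$ all upward variations are allowed, so $\Gamma'[\sigma_L]w\ge0$ for $w\ge0$. By Eq. (13) and (c), $\sigma_L$ has a positive lower bound. Both constraints are thus inactive, and $\sigma_L$ solves the gap equation. We call it $\sigma_\tau$. Together with Eqs. (15) and (18), this proves the main result:

$$
\boxed{\ \text{the ground states are exactly}\quad
\begin{cases}\sigma=0,&\tau\le\tau_c,\\[2pt] \sigma=\pm\sigma_\tau,\ \ \inf\sigma_\tau>0,&\tau>\tau_c .\end{cases}\ }\tag{20}
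$$

By (c) and Eq. (15), the gap equation has no nonnegative solution other than $0$ and $\sigma_\tau$. By uniqueness, $\sigma_\tau$ is invariant under every symmetry of the background. However strong the curvature may be in some region, the condensate cannot vanish there unless it vanishes everywhere. Moreover $\sigma_\tau$ is $L^2$-continuous in $\tau$, because the uniform bounds and (a) give convergent subsequences, and each limit is a nonnegative ground state.

To find the behavior near $\tau_c$ we write $\sigma_\tau=tu$ with $\|u\|_2=1$, and put $b={\rm Tr}(\phi^{1/2}G\phi^{1/2})^4>0$. The gap equation with $w=\sigma_\tau$ reads

$$
Q(u)+t^2\,{\rm Tr}\left[A_u^4(1-t^2A_u^2)^{-1}\right]=\tau,\qquad A_u=u^{1/2}Gu^{1/2}.\tag{21}
$$

As $\tau\downarrow\tau_c$ we have $Q(u)\to\tau_c$, so $u\to\phi$ in $L^2$. Since $u$ is uniformly bounded, Eq. (7) gives ${\rm Tr}A_u^4\to b$. Equation (21) implies $t^2{\rm Tr}A_u^4/(1+ct^2)\le\tau-\tau_c$, whence $t\to0$. The gap equation with $w=\phi$ now gives $(\tau-\tau_c)\langle u,\phi\rangle=t^2(b+o(1))$. Using also $\Gamma=U-\frac12\langle F,\sigma\rangle$ at a solution, we obtain

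$$
\sigma_\tau=\sqrt{\frac{\tau-\tau_c}{b}}\,\big(\phi+o(1)\big),\qquad
\Gamma[\sigma_\tau]=-\frac{(\tau-\tau_c)^2}{4b}\big(1+o(1)\big),\tag{22}
$$

where the first remainder is measured in $L^2$. *The transition is of second order on every background of the class considered.*

Equations (20) and (22) also hold for the cutoff theory (3) in any dimension, in particular for $D=4$, with $\cal F$ the set of all bounded functions. Fix $\epsilon$ so small that $k_\epsilon>0$ for $2\epsilon<d<4\epsilon$. Any two points are joined by a chain of such steps. By the Perron–Frobenius theorem the largest eigenvalue $1/\lambda_{cr}$ of $k_\epsilon$ is simple, with a positive continuous eigenfunction $\phi$. Replace $Q(u,w)$ by $-\iint k_\epsilon u(x)w(y)$ and $\tau$ by $-1/\lambda_0$. Then Eqs. (15) and (18) and their cases of equality are unchanged.

For $\lambda_0>\lambda_{cr}$ a minimum on $0\le\sigma\le L$ exists, because the Fredholm series of the determinant is weakly continuous. It has negative action, and by Eq. (12) it satisfies $\sigma=\min(L,\lambda_0\int j\sigma\,dy)$. From $\sigma^{1/2}G_\sigma=(1+A)^{-1}\sigma^{1/2}G_\epsilon$ we get

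$$
\frac1{1+\|A\|^2}\int k_\epsilon\sigma\,dy\ \le\int j\sigma\,dy\ \le\int k_\epsilon\sigma\,dy .
$$

The upper bound gives $\|\sigma\|_\infty\le c\|\sigma\|_2$. Since $G_\epsilon$ is of trace class, $\Gamma_\epsilon<0$ gives $\|\sigma\|_2^2\le c\|\sigma\|_\infty$. So the upper constraint is inactive for large $L$, and $\sigma$ is continuous. The lower bound spreads its positivity along chains to all of $M$. The derivation of Eq. (22) goes through with the spectral gap of $k_\epsilon$ in place of (a).

We return to $D=2,3$ and evaluate the critical condition, beginning with its behavior under a change of metric $\hat g=\Omega^2g$. Conformal covariance of the Dirac operator [11] gives $\hat G(x,y)=[\Omega(x)\Omega(y)]^{(1-D)/2}G(x,y)$. With $u=\Omega\sigma$, the operators $\hat G\sigma$ and $Gu$ are similar, so $\hat U[\sigma]=U[u]$. The loop of second order changes only through its cutoff, by $-\frac12\iint\Delta\,u(x)u(y)$, where $\Delta=[\chi(\hat d/\epsilon)^2-\chi(d/\epsilon)^2]k$.

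Here $u(y)$ may be replaced by $u(x)$, since ${\cal E}_\Delta(u,u)\to0$. In normal coordinates at $x$ we have $\hat d=\Omega|y|\,[1+\frac12y\cdot\nabla\ln\Omega+O(|y|^2)]$. The term odd in $y$ integrates to zero, so $\int\Delta\,dy=\kappa^0_{\epsilon/\Omega(x)}-\kappa^0_\epsilon+O(\epsilon)$. Finally, $\kappa^0_{\epsilon/\Omega}$ equals $\Omega\kappa^0_\epsilon$ for $D=3$ and $\kappa^0_\epsilon+\frac n{2\pi}\ln\Omega$ for $D=2$. In both dimensions we conclude that

$$
\hat\Gamma[\sigma]=\Gamma[\Omega\sigma]\quad\text{with $m_0$ replaced by $m_0\Omega(x)$ in Eq. (5)} .\tag{23}
$$

In particular, rescaling the universe is equivalent to varying $\tau$. Any transition induced in this way is the second-order transition (22). The first-order transition found by truncating the potential at first order in the curvature [5] does not occur on these backgrounds.

Consider the Robertson–Walker metric $a(\eta)^2(d\eta^2+d\Omega^2_{D-1})$, where $a$ is any smooth positive function of period $\beta$ and the fermions are antiperiodic. From here on there is no gauge field. By Eq. (23) we need $Q$ only for $a=1$. Since $\phi$ is rotation invariant, we need it only on functions of $\eta$. The modulus of the Dirac operator on the unit $S^{D-1}$ has eigenvalues and multiplicities

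$$
p=\ell+\frac{D-1}2,\qquad d_p=\frac{2n\,(\ell+D-2)!}{\ell!\,(D-2)!},\qquad \ell=0,1,\dots
$$

The antiperiodic Green function of $-\partial_\eta^2+p^2$ is $g_p=\sinh p(\beta/2-\eta)/[2p\cosh(\beta p/2)]$ for $0<\eta<\beta$. Integrating $k$ over the sphere gives

$$
\bar k(\eta)=\sum_p\frac{d_p\,(g_p'^2+p^2g_p^2)}{|S^{D-1}|}=\sum_p\frac{d_p}{|S^{D-1}|}\frac{\cosh p(\beta-2\eta)}{4\cosh^2(\beta p/2)} .
$$

The eigenvalue of $Q$ at the frequency $\nu\in(2\pi/\beta)\mathbb Z$ is therefore

$$
W+\sum_p\frac{d_p}{|S^{D-1}|}\tanh\frac{\beta p}2\left(\frac1{2p}-\frac{2p}{4p^2+\nu^2}\right).\tag{24}
$$

Since $k-k^0$ is integrable near the diagonal, $W$ may be computed by excluding a slab $|\eta|<\delta$ from both integrals in Eq. (4). The flat integral is then $\frac n{2\pi}\ln(r_*/2\delta)+o(1)$ for $D=2$ and $n/8\pi\delta$ for $D=3$. The curved one is

$$
\int_\delta^{\beta-\delta}\bar k\,d\eta=\sum_p\frac{d_p}{2p\,|S^{D-1}|}\left[e^{-2p\delta}-\frac2{e^{\beta p}+1}\right]+o(1).
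$$

The terms containing $e^{-2p\delta}$ sum to $\frac n{2\pi}\ln(2/\delta)$ and $\frac n{8\pi}(\delta^{-1}-1)$ respectively, up to $o(1)$. After summing the $\beta$-independent part of Eq. (24), we find that the ground state is symmetric if and only if the following operator inequality holds on the circle:

$$
P_2(-i\partial_\eta)\ \ge\ \ln\big(m_0a(\eta)\big)\quad(D=2),\qquad
P_3(-i\partial_\eta)\ \ge\ m_0a(\eta)\quad(D=3).\tag{25}
$$

With $\Psi$ the digamma function,

$$
\begin{aligned}
P_2(\nu)&=\ln2+{\rm Re}\,\Psi\Big(\frac{1+i\nu}2\Big)+\sum_{p=\frac12,\frac32,\dots}\frac{8p}{(4p^2+\nu^2)(e^{\beta p}+1)},\\
P_3(\nu)&=\frac{\pi\nu}4\coth\frac{\pi\nu}2+\sum_{p=1,2,\dots}\frac{8p^2}{(4p^2+\nu^2)(e^{\beta p}+1)} .
\end{aligned}\tag{26}
$$

The Einstein universe at temperature $1/a\beta$ is the case of constant $a=K^{-1/2}$. By uniqueness its condensate is a constant $m$, which justifies the ansatz of Refs. [2,4] at zero chemical potential. Equation (10) becomes

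$$
\tau-W=\sum_p\frac{d_p}{|S^{D-1}|}\left[\frac{\tanh(\beta p/2)}{2p}-\frac{\tanh(\beta E_p/2)}{2E_p}\right],\qquad E_p=\sqrt{p^2+m^2a^2},\tag{27}
$$

where $\tau$ is evaluated at $m_0a$. As $\beta\to\infty$ we have $P_2(0)\to-\gamma_E-\ln2$ and $P_3(0)\to\frac12$. This gives $K_{cr}=4e^{2\gamma_E}m_0^2$ and $K_{cr}=4m_0^2$, in agreement with Ref. [2]. The second-order behavior observed there is now proved. For $D=3$ at zero temperature, Eq. (27) gives $m^2\simeq(12/\pi^2)\,m_0^2\,(1-K/K_{cr})$.

Next let $\hat g=\Omega^2g$, where $g$ is the metric of the unit sphere $S^D$, and let ${\cal V}=\int\Omega^D$ be the volume. This class contains every metric on $S^2$, and every Robertson–Walker metric that closes smoothly at both ends. Stereographic projection gives $k=k^0(|x-y|)$, with $|x-y|$ the chordal distance.

For $D=2$, integration of $k$ gives $W=-\frac n{2\pi}(\gamma_E+\ln\mu)$. For $D=3$ the integral of $k$ over $d>\delta$ is $\frac n{16\pi}\int_\delta^\pi\cot^2(\theta/2)\,d\theta$, so $W=n/16$. In the latter case the form (6) with kernel $\pi^{-2}|x-y|^{-4}$ is the Dirichlet-to-Neumann form of the unit ball, whose eigenvalues are $\ell=0,1,\dots$. Hence $Q=\frac n{16}\sqrt{1-\nabla^2}$ on $S^3$.

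We use the sharp inequalities of Lieb and Beckner [12],

$$
\begin{aligned}
\iint\frac{[u(x)-u(y)]^2}{|x-y|^2}&\ge2\pi\int u^2\ln(4\pi u^2)&&\text{on }S^2,\ \ \|u\|_2=1,\\
\langle u,\sqrt{1-\nabla^2}\,u\rangle&\ge(2\pi^2)^{1/3}\|u\|_3^2&&\text{on }S^3 .
\end{aligned}\tag{28}
$$

In both, equality holds exactly for $u\propto(1-\zeta\cdot x)^{-1}$ with $|\zeta|<1$. Combining them with Jensen's and Hölder's inequalities respectively, we bound the quadratic part of Eq. (23):

$$
\begin{aligned}
Q(u)-\frac n{2\pi}\int u^2\ln\frac{m_0\Omega}\mu&\ \ge\ \frac n{4\pi}\int u^2\ln\frac{4\pi e^{-2\gamma_E}u^2}{m_0^2\Omega^2}\ \ge\ \frac n{4\pi}\ln\frac{4\pi e^{-2\gamma_E}}{m_0^2{\cal V}},\\
Q(u)-\frac{nm_0}{4\pi}\int\Omega u^2&\ \ge\ \frac n{16}\Big[(2\pi^2)^{1/3}-\frac{4m_0}\pi{\cal V}^{1/3}\Big]\|u\|_3^2 .
\end{aligned}
$$

By Eq. (20) the symmetry is unbroken, whatever the function $\Omega$, when

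$$
{\cal V}\le\frac{4\pi e^{-2\gamma_E}}{m_0^2}\quad(D=2),\qquad {\cal V}\le\frac{\pi^5}{32\,m_0^3}\quad(D=3).\tag{29}
$$

At the limiting volume, criticality requires equality at every step. This means $\Omega\propto u\propto(1-\zeta\cdot x)^{-1}$, so that $\hat g$ is round. Conversely, a constant $u$ shows that every larger round sphere is in the broken phase. The bound is therefore sharp, and Euclidean de Sitter space alone attains it. Its critical radii, $e^{-\gamma_E}/m_0$ and $\pi/4m_0$, agree with Ref. [3].

The function $P_3$ also governs the onset of condensation in real time, to linear order in $\sigma$. Take the Lorentzian metric $a(\eta)^2(-d\eta^2+d\Omega_2^2)$ with the fermions in the conformal vacuum, and let a weak homogeneous source act briefly after $\eta=0$. The rescaled fermions live on a static cylinder and have mass $u=a\sigma$. In the Kubo formula a pair of energy $2p$ contributes $\theta(\eta)\sin2p\eta$, whose Laplace transform is $2p/(4p^2+z^2)$. With the same local counterterm, the retarded kernel thus has the Laplace transform $\frac n{4\pi}P_3(z)$ at $\beta=\infty$. Expanding $\coth(\pi z/2)$ in powers of $e^{-\pi z}$, we find that once the source is off

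$$
u'(\eta)+2\sum_{l\ge1}u'(\eta-l\pi)=\frac{4m_0}\pi\,a(\eta)\,u(\eta).\tag{30}
$$

The delayed terms are signals refocused by the sphere, and they are absent for $\eta<\pi$. In terms of the cosmic time and the Hubble rate $H$, Eq. (30) then reads $\dot\sigma=(4m_0/\pi-H)\sigma$. For any scale factor, a small condensate grows during this period exactly when $H<4m_0/\pi$.

We have shown that on a closed space-time without zero modes the large-$N$ four-fermion model has a unique ground state up to sign and a single phase transition. The transition is of second order and is located by the linear problem (17). For Robertson–Walker metrics this problem takes the explicit form (25), and on conformally flat spheres it leads to the sharp bound (29).

All statements concern the leading order in $1/N$ on a fixed metric. The identity (15) relies on $G^*=-G$, so it does not extend to a nonzero chemical potential. The nonlinear real-time evolution and the back-reaction of the condensate on the metric remain to be studied.
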